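\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Ot}{\widetilde{O}}

\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The rate of convergence of virtual isometries]
{The exact rate of convergence of the eigenangles of virtual isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Haar measure on virtual isometries, the $k$-th eigenangle of the $n$-th matrix, multiplied by $n/2\pi$, converges almost surely to the $k$-th point of a sine process. We determine the size of the error. For fixed $k$, it is a multiple of a Brownian motion at time $1/n$, up to $O(n^{-1}\log^2 n)$, so that the exact almost sure rate is $\sqrt{\log\log n/n}$. Throughout the spectrum, the error has exact order $\sqrt{\log(1+k^2/n)}$ in every $L^p$, and it is asymptotically Gaussian on both sides of $k=\sqrt n$. The first $K_n$ eigenangles converge uniformly if and only if $K_n=o(\sqrt{n/\log n})$. These results hold for all Hua-Pickrell measures, and for their analogues with any parameter $\beta>0$.
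\end{abstract}

\maketitle

\section{Introduction}

In \cite{BNN}, Bourgade, Najnudel and Nikeghbali, extending a construction of Neretin \cite{Ner}, have coupled the unitary groups of all dimensions. A {\it virtual isometry} is a sequence $(u_n)_{n\geq1}$ in which $u_n\in U(n)$ minimizes the rank of $u_{n+1}-u_n\oplus 1$. A probability measure on such sequences is {\it central} if the law of each $u_n$ is invariant by conjugation. The main examples are the Haar measure, under which each $u_n$ is Haar distributed, and its deformations, the Hua-Pickrell measures. Let $(\theta_k^{(n)})_{k\in\Z}$ be the increasing sequence of all real eigenangles of $u_n$, with $\theta^{(n)}_0<0<\theta_1^{(n)}$, and let
$$y_k^{(n)}:=n\theta_k^{(n)}/2\pi .$$
Under the Haar measure, $y_k^{(n)}$ converges almost surely to a limit $x_k$, and $(x_k)_{k\in\Z}$ is a determinantal process with sine kernel. The following is known about this convergence.
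\begin{itemize}
\item Without a rate, it follows from the work of Olshanski and Vershik \cite{OV} and of Borodin and Olshanski \cite{BO} on central measures. Assiotis and Najnudel \cite{AN} have extended this theory to every $\beta>0$, the unitary case being $\beta=2$.
\item The main result of \cite{BNN} is that $y_k^{(n)}=x_k+O(n^{-\epsilon})$ almost surely, for fixed $k$ and some universal $\epsilon>0$.
\item Maples, Najnudel and Nikeghbali \cite{MNN} have improved the error to $O((1+k^2)n^{-1/3+\epsilon})$, for $|k|\leq n^{1/4}$ and any $\epsilon>0$. To our knowledge, this is the best rate available for virtual isometries.
\item Valk\'o and Vir\'ag \cite{VV} have built a different coupling of the circular $\beta$-ensembles, from random Dirac operators (see also \cite{Kwak} for recent work on such operator approximations). They bound its error by $(1+k^2)n^{-1/2+\epsilon}$ for $|k|\leq n^{1/2-\epsilon}$, and obtain uniform convergence for $|k|\leq n^{1/4}/\log^2n$.
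\end{itemize}

Our purpose is to find the true rate, in $n$ and in $k$. For the Haar measure, the answer is as follows.
\begin{itemize}
\item For fixed $k$, almost surely,
$$\limsup_{n\to\infty}\sqrt{\frac{n}{2\log\log n}}\,\big|y_k^{(n)}-x_k\big|=|x_k| .$$
The result of \cite{BNN} therefore holds for every $\epsilon<1/2$, and fails for $\epsilon=1/2$.
\item For $1\leq k\leq 2n/3$, every $L^p$ norm of $y_k^{(n)}-x_k$, $1\le p<\infty$, lies between two constant multiples of $\sqrt{\log(1+k^2/n)}$. By symmetry, this range accounts for all the eigenvalues. The error is asymptotically Gaussian, with an explicit variance, when $k^2/n$ tends to zero or to infinity.
\item Almost surely, uniformly in $n\geq 3$ and $1\leq k\leq 2n/3$,
$$y_k^{(n)}-x_k=O\Big(\sqrt{\log(1+k^2/n)\,\log(k\log n)}\Big).$$
\item The convergence is uniform over $1\le k\leq K_n$ if and only if $K_n=o(\sqrt{n/\log n})$.
\end{itemize}
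We prove these results for every $\beta>0$ and for all Hua-Pickrell measures, an extension suggested at the end of \cite{BNN}. In particular, we obtain a coupling of the circular $\beta$-ensembles with their limit which improves on the two eigenvalue estimates of \cite{VV} quoted above. The result for fixed $k$ needs no explicit formula for the measure, and holds as soon as the limit point $x_k$ is simple.

Like \cite{BNN} and \cite{MNN}, we use martingales and the equation linking two consecutive spectra; see \cite{BX} for a use of such an equation at the edge of a $\beta$-corners process. We run the recursion from large to small dimensions, which makes the noise independent of the limit. The estimates in a single dimension come from loop equations \cite{Joh}, through the moment method of Bourgade, Mody and Pain \cite{BMP}; for related work on the circle and on the limiting processes, see \cite{Lam,BSZ,Loop}. We need these estimates near an eigenvalue of given index rather than near a given point, a distinction studied in \cite{Tao} for the GUE, and so we prove them here. For $k\geq\sqrt n$ we adapt the method of characteristics used for Dyson Brownian motion, for instance in \cite{HL}.

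Section \ref{arrays} describes the joint law of the spectra, and Section \ref{static} contains the estimates in a single dimension. Our main results are Proposition \ref{fixed}, on a fixed eigenangle, and Proposition \ref{main}, on the whole spectrum. They are stated and proved in Sections \ref{secfixed} and \ref{secmain}.

\section{The space of coherent arrays}\label{arrays}

The eigenangles of a central virtual isometry form a Markov chain whose transitions make sense for any $\beta>0$. We fix $\beta$ from now on.

\begin{defn}\label{def}
Let $0<\theta_1^{(m)}<\dots<\theta_m^{(m)}<2\pi$, $m\geq1$, be random variables, let $a_j^{(m)}:=\cot(\theta_j^{(m)}/2)$, and let $\G_m$ be the $\sigma$-algebra generated by the rows $\theta^{(n)}$, $n\geq m$. These variables form a {\it coherent array} if, for each $m\geq2$, the $a_j^{(m-1)}$ are the zeros of
\begin{equation}\label{secular}
a\mapsto\sum_{j=1}^m\frac{w_j^{(m)}}{a-a_j^{(m)}},
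\end{equation}
where $w^{(m)}$ is independent of $\G_m$ and has the Dirichlet law with all parameters $\beta/2$.
\end{defn}

The rows interlace: $\theta_k^{(m)}<\theta_k^{(m-1)}<\theta_{k+1}^{(m)}$ for $1\le k<m$. The function \eqref{secular} equals $\prod_j(a-a_j^{(m-1)})/\prod_j(a-a_j^{(m)})$, so $w^{(m)}$ is $\G_{m-1}$-measurable. Hence $w^{(2)},\dots,w^{(m)}$ and $\G_m$ are independent. We extend the indices to $\Z$ by $\theta_{k+m}^{(m)}=\theta_k^{(m)}+2\pi$ and $w_{k+m}^{(m)}=w_k^{(m)}$, and we put $y_k^{(m)}=m\theta_k^{(m)}/2\pi$ and $\lambda_k^{(m)}=e^{i\theta_k^{(m)}}$. The superscript $(m)$ is often omitted. We rely on three known facts.
\begin{itemize}
\item Let $(u_n)_{n\ge1}$ follow a central measure, each $u_n$ having simple eigenvalues different from $1$. Then the eigenangles form a coherent array with $\beta=2$. Indeed, the matrices $i(1+u_n)(1-u_n)^{-1}$ are the corners of an infinite unitarily invariant hermitian matrix \cite{Ner,BNN}, and \cite[Proposition 1.7]{AN} applies.
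\item For $\delta\in\mathbb C$ with $\Re\delta>-1/2$, there is a coherent array whose $m$-th row has density proportional to
\begin{equation}\label{density}
\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^{\beta}\,\prod_{j}\big(\sin(\theta_j/2)\big)^{2\Re\delta}e^{\theta_j\Im\delta}
\end{equation}
(see \cite{Ner2} and \cite[Section 8]{AN}). Its law is the {\it Hua-Pickrell measure} $\mu^{(\beta,\delta)}$. The Haar measure corresponds to $\beta=2$, $\delta=0$.
\item For any coherent array, almost surely, the quantities
\begin{equation}\label{OV}
\frac{\max(a_k^{(m)},0)}{m}\quad(k\geq1\text{ fixed}),\qquad \frac1m\sum_{j=1}^ma_j^{(m)},\qquad\frac1{m^2}\sum_{j=1}^m\big(a_j^{(m)}\big)^2
\end{equation}
have finite limits as $m\to\infty$ (\cite{OV,BO} for $\beta=2$, \cite[Theorem 3.6]{AN} in general).
\end{itemize}
The symmetry $\theta\mapsto2\pi-\theta$ preserves coherence, changes $y_k$ into $-y_{1-k}$, and changes $\delta$ into $\bar\delta$. By \eqref{OV} and this symmetry, $x_k:=\lim_{n}y_k^{(n)}$ exists in $[-\infty,\infty]\setminus\{0\}$ for all $k\in\Z$.

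The letters $C$ and $c$ denote positive constants depending only on $\beta$ and $\delta$, and $A\asymp B$ means $cB\leq A\leq CB$. We write $\E_m$ and $\|\cdot\|_{p,m}$ for the expectation and the $L^p$ norm conditionally on $\G_m$. Martingales are indexed by decreasing $m$: their increments $Z_m$ are $\G_{m-1}$-measurable, with $\E_mZ_m=0$. For real increments and $p\geq4$, the Burkholder-Rosenthal inequality \cite[Theorem 4.1]{Pin} and the bound $\max_m Z_m^4\leq\sum_m Z_m^4$ give
\begin{equation}\label{BR}
\Big\|\sup_l\Big|\sum_{m\geq l}Z_m\Big|\Big\|_p\leq C\sqrt p\,\Big\|\sum_m\E_mZ_m^2\Big\|_{p/2}^{1/2}+Cp\Big(\sum_m\|Z_m\|_p^4\Big)^{1/4}.
\end{equation}
Consequently, for any $\G_{m-1}$-measurable variables $Z_m$,
\begin{equation}\label{BR2}
\Big\|\sum_mZ_m\Big\|_p\leq\sum_m\|\E_mZ_m\|_p+Cp\Big(\sum_m\|Z_m\|_p^2\Big)^{1/2}.
\end{equation}
Our increments will be linear in the weights, and are controlled as follows.

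\begin{prop}\label{dirichlet}
Let $c_1,\dots,c_m\in\mathbb C$ and $Z=\sum_j(w_j^{(m)}-1/m)c_j$, and let $\langle\cdot\rangle$ denote the average over $j$. Then, for $p\geq 2$,
$$\E Z^2=\frac{\langle c^2\rangle-\langle c\rangle^2}{1+\beta m/2},\qquad\E|Z|^2=\frac{\langle|c|^2\rangle-|\langle c\rangle|^2}{1+\beta m/2},\qquad\|Z\|_p\leq\frac{Cp}m\Big(\sum_j|c_j|^2\Big)^{1/2}.$$
\end{prop}
\begin{proof}
The equalities restate the covariance of the Dirichlet law. For the inequality, we may assume $\langle c\rangle=0$. Let $\Gamma$ be an independent gamma variable of shape $\beta m/2$ and mean $m$. The $\Gamma w_j$ are independent gamma variables of shape $\beta/2$ and mean $1$, and $m\|Z\|_p\leq\|\Gamma Z\|_p=\|\sum_j(\Gamma w_j-1)c_j\|_p$. Bernstein's inequality concludes.
\end{proof}

We now express the transitions in terms of characteristic polynomials. For $|z|<1$, with $\Log$ the principal logarithm, let
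$$X_m(z):=\sum_{j=1}^m\big[\Log(1-z\bar\lambda_j)-\Log(1-\bar\lambda_j)\big],\qquad\gamma_m(z):=\sum_{j=1}^m\frac{w_j}{\lambda_j-z}.$$

\begin{prop}\label{recursion}
For $m\geq2$ and $|z|<1$, $X_{m-1}(z)-X_m(z)=\Log\big(1-(1-z)\gamma_m(z)\big)$.
\end{prop}
\begin{proof}
For $a=i\frac{z+1}{z-1}$, one has $a-a_j=\frac{2i}{z-1}\cdot\frac{\lambda_j-z}{\lambda_j-1}$. The product form of \eqref{secular} then gives
$$e^{X_{m-1}(z)-X_m(z)}=\sum_{j}w_j\frac{1-\bar\lambda_j}{1-z\bar\lambda_j}=1-(1-z)\gamma_m(z).$$
This nonzero number belongs to the disc $\{(1-v)/(1-zv):|v|\leq1\}$, which contains no negative number. Its principal logarithm is therefore holomorphic in $z$, and both sides of the claimed identity vanish as $z\to1$.
\end{proof}

At the microscopic scale we write $z=e^{2i\pi\zeta/m}$ with $\Im\zeta>0$, and we define
\begin{gather*}
s_m(\zeta):=\sum_{j\in\Z}\frac1{y_j-\zeta}=i\pi\Big(1-\frac{2zX_m'(z)}m\Big),\qquad g_m(\zeta):=\sum_{j\in\Z}\frac{mw_j}{y_j-\zeta}=i\pi\big(1+2z\gamma_m(z)\big),\\
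N_m(\zeta):=\Re\zeta-\pi^{-1}\Im X_m(z).
\end{gather*}
Sums over $\Z$ are principal values. One has $\pi\,dN_m=\Im(s_m\,d\zeta)$ and, for any $k$,
\begin{equation}\label{poisson}
N_m(t+ih)=k-\frac12+\frac1\pi\sum_{j\in\Z}\Big(\arctan\frac{t-y_j}h+\frac\pi2\operatorname{sgn}(j-k)\Big).
\end{equation}
The limit $N_m(t)$ as $h\to0$ is the counting function: it equals $k$ on $(y_k,y_{k+1})$ and $k-1/2$ at $y_k$. Proposition \ref{recursion} shows that, when $|v|(1+|g_m(mv)|)$ is small,
\begin{equation}\label{recN}
\pi N_{m-1}((m-1)v)=\pi N_m(mv)-\Im\Log\Big(\cos\pi v+g_m(mv)\frac{\sin\pi v}\pi\Big).
\end{equation}
Moreover, $\E_mg_m=s_m$, and
\begin{equation}\label{ward}
\sum_{j=1}^m\frac1{|\lambda_j-z|^2}=\frac{m-2\Re(zX_m'(z))}{1-|z|^2},\qquad\|g_m(\zeta)-s_m(\zeta)\|_{p,m}\leq Cp\sqrt{\frac{\Im s_m(\zeta)}{\Im\zeta}},
\end{equation}
where the inequality follows from the identity and Proposition \ref{dirichlet}.

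Finally, let $F(\zeta)=\sum_j\omega_j/(y_j-\zeta)$ be $s_m$ or $g_m$. By the Schwarz-Pick lemma, $|F'(\zeta)|\leq\Im F(\zeta)/\Im\zeta$, so $\log|F|$ and $\log\Im F$ are $1$-Lipschitz for the hyperbolic distance. Comparing each term with the real and imaginary parts of $\omega_j/(y_j-y_k-i)$, one also gets, for $|t-y_k|\leq1$,
\begin{equation}\label{nearfar}
\sum_{|y_j-y_k|\leq2}\omega_j+\Big|\sum_{|y_j-y_k|>2}\frac{\omega_j}{y_j-t}\Big|\leq C|F(y_k+i)|.
\end{equation}

\section{Some estimates under the Hua-Pickrell measures}\label{static}

In this section we consider one row, with density \eqref{density}, seen from its $k$-th point. All the estimates are uniform in $m\geq2$, $1\leq k\leq m$ and $p\geq2$. For $|z|<1$, let
$$\vartheta_j:=\theta_j-\theta_k,\qquad\phi_z(\vartheta):=\frac z{e^{i\vartheta}-z},\qquad S(z):=\sum_{j=1}^m\phi_z(\vartheta_j)=-z\lambda_kX_m'(z\lambda_k).$$
The first step is a loop equation in this random frame.

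\begin{prop}\label{loop}
Let $d=1-|z|$, $S=S(z)$ and $V=\sum_{j\neq k}(\phi_z(\vartheta_j)-\phi_z(0))\,\partial/\partial\vartheta_j$. There is a random variable $\rho$ such that, for every smooth function $\Phi$ of $(\vartheta_j)_{j\neq k}$,
$$\frac\beta2\,\E[S(m+S)\Phi]=-i\,\E[V\Phi]+\E[\rho\,\Phi],\qquad|\rho|\leq C\Big(|S'(z)|+\frac1{d^2}+\frac{|S|}d+m|\phi_z(-\theta_k)|\Big).$$
\end{prop}
\begin{proof}
Write $\phi_j=\phi_z(\vartheta_j)$ and $\phi_*=\phi_z(-\theta_k)$. We integrate by parts along the field $\sum_j(\phi_j-\phi_*)\partial/\partial\theta_j$, which acts on $\Phi$ as $V$. Its normal component vanishes linearly on each face of the simplex, and $2\Re\delta>-1$, so there is no boundary term. Its divergence is $\sum_{j\neq k}\phi_z'(\vartheta_j)+\phi_z'(-\theta_k)=-izS'(z)+O(d^{-2})$. The derivative of the logarithm of \eqref{density} along the field is
$$\frac\beta2\sum_{j<l}(\phi_j-\phi_l)\cot\frac{\theta_j-\theta_l}2+\sum_j(\phi_j-\phi_*)\Big(\Re\delta\,\cot\frac{\theta_j}2+\Im\delta\Big).$$
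Now $(\phi_j-\phi_l)\cot\frac{\theta_j-\theta_l}2=-i[\phi_j(1+\phi_l)+\phi_l(1+\phi_j)]$, so the sum over $j<l$ equals $-iS(m+S)+izS'(z)$. The same identity, with $(\phi_*,0)$ in place of $(\phi_l,\theta_l)$, shows that the second sum is $O(m|\phi_*|+|S|/d)$. The result follows.
\end{proof}

We deduce a local law for
$$\Xi_m(z):=1+(1-|z|)|X_m'(z)|+(1-|z|)^2|X_m''(z)|.$$

\begin{prop}\label{local}
For every $z$ in the unit disc,
\begin{equation}\label{local1}
\Big\|\sup_{|z'-z|\leq(1-|z|)/2}\Xi_m(z'\lambda_k)\Big\|_p\leq C\sqrt p .
\end{equation}
Moreover, there is a function $T=T_{m,k}\geq1$ of the $m$-th row, with $\|T\|_p\leq Cp$, such that
\begin{align}
\Xi_m(z)^2&\leq T+C\log(2+m|z-\lambda_k|)&&\text{for all }|z|\leq1-1/(2m),\label{local2}\\
|s_m(\zeta)-i\pi|&\leq\frac C{\Im\zeta}\sqrt{T+\log(2+|\zeta-y_k|)}&&\text{for all }\Im\zeta>0.\label{local3}
\end{align}
\end{prop}
\begin{proof}
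Let $d=1-|z|$ and $U=m+\Re S$. By \eqref{ward}, $U\geq m/2$, and both $|S'(z)|$ and $\sum_j|\phi_z'(\vartheta_j)|$ are at most $2U/d$. Suppose first that $d\geq C_0/m$, with $C_0$ a large constant. Then $|\rho|\leq C(U+|S|)/d$ and $|VS|\leq4U/d^2$. For an integer $q\geq1$, the real part of the loop equation with $\Phi=|S|^{2q-2}\bar S$ gives
$$\E[U|S|^{2q}]\leq\frac Cd\,\E|S|^{2q}+\frac Cd\,\E[U|S|^{2q-1}]+\frac{Cq}{d^2}\,\E[U|S|^{2q-2}].$$
The first term on the right is absorbed by the left side, since $Ud\geq C_0/2$. Young's inequality then yields $\E[U|S|^{2q}]\leq(C\sqrt q/d)^{2q}\,\E U$. As $U^3\leq8m^3+4U|S|^2$, the case $q=1$ gives $(\E U)^3\leq8m^3+Cm^2\E U$, that is, $\E U\leq Cm$. Therefore
\begin{equation}\label{Sbound}
\|S(z)\|_p\leq C\sqrt p/(1-|z|).
\end{equation}
This bound holds for all $z$. It is trivial if $m\leq C_0$. Otherwise, if $d<C_0/m$, let $z'$ be the point of the same radius with $1-|z'|=C_0/m$. Since $m+2S$ has positive real part, the Schwarz-Pick lemma gives $|m+2S(z)|\leq2C_0|m+2S(z')|/(md)$, whence \eqref{Sbound}. Cauchy's formula and Minkowski's inequality now give the same bound for $S(z)/z$, and then \eqref{local1}.

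Cover $\{|z|\leq1-1/(2m)\}$ by a Whitney family of discs as in \eqref{local1}, numbered by increasing distance from $1$. Only $O(1+r)$ of them meet $\{m|z-1|\leq r\}$. Let $\Xi^{(j)}$ be the supremum of $\Xi_m(\cdot\,\lambda_k)$ on the $j$-th disc. For small $c$, the variable $T':=\sum_jj^{-2}\exp(c(\Xi^{(j)})^2)$ has bounded expectation, and $c(\Xi^{(j)})^2\leq\log T'+2\log j$. This proves \eqref{local2} with $T=c^{-1}\log T'$.

Finally, $|s_m(\zeta)-i\pi|\leq\Xi_m(z)/\Im\zeta$ for $z=e^{2i\pi\zeta/m}$. This gives \eqref{local3} for $\Im\zeta\geq1$. For $\Im\zeta<1$, use $|s_m(\zeta)|\leq|s_m(\Re\zeta+i)|/\Im\zeta$.
\end{proof}

The local law allows us to pass between positions and counting functions. For $h>0$, let
$$D_m(h):=N_m(y_k+ih)-k+1/2 .$$

\begin{prop}\label{position}
Let $t\in\mathbb R$, $h>0$, $H=|t-y_k|$ and $\Lambda=\sqrt{T+\log(2+H+h)}$. Then
\begin{gather}
\big|N_m(t+ih)-k+1/2-D_m(h)-(t-y_k)\big|\leq CH\Lambda/h,\label{pos1}\\
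H\leq C\Big(|N_m(t+ih)-k|+|D_m(h)|+\sqrt{T+\log(2+h)}\Big).\label{pos2}
\end{gather}
Moreover,
\begin{equation}\label{rigid}
y_k\leq2k+C\sqrt T,\qquad y_{k+1}-y_k\leq C\sqrt T,\qquad|y_k-k|\leq C(k^{2/3}+T).
\end{equation}
\end{prop}
\begin{proof}
Integrating \eqref{local3} from $y_k+ih$ to $t+ih$ gives \eqref{pos1}. By \eqref{poisson}, $\pi(N_m(t+ih)-N_m(t))=\sum_{y_j\neq t}\arctan(h/(y_j-t))$. Since $\arctan(1/u)=(u+O(1))/(1+u^2)$, we get
\begin{equation}\label{vertical}
|N_m(t+ih)-N_m(t)|\leq Ch|s_m(t+ih)|\leq C(h+\Lambda).
\end{equation}
Let $\Lambda_0=\sqrt{T+\log(2+H)}$. We apply \eqref{pos1}, and \eqref{vertical} at $t$ and at $y_k$, with the height $\sqrt{H\Lambda_0}+\Lambda_0$. This gives
\begin{equation}\label{count}
|N_m(t)-k-(t-y_k)|\leq C(\sqrt{H\Lambda_0}+\Lambda_0),\qquad\text{hence}\qquad H\leq2|N_m(t)-k|+C\sqrt T .
\end{equation}
The choices $t=0$ and $t=y_{k+1}$ prove \eqref{rigid}, because $\sqrt{H\Lambda_0}\leq H^{2/3}+\Lambda_0^2$. If the right side of \eqref{pos1} is at most $H/2$, then \eqref{pos2} is immediate. Otherwise $h\leq C\Lambda$, and \eqref{vertical} and \eqref{count} give $H\leq2|N_m(t+ih)-k|+C\Lambda$, which also implies \eqref{pos2}.
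\end{proof}

\begin{prop}\label{gauss}
Let $1\leq h\leq k\leq2m/3$. Then $\|D_m(h)\|_p\leq C\sqrt{p\log(2+h/\sqrt p)}$. If $h\to\infty$, then $D_m(h)/\sqrt{\log h}$ converges in law to $\mathcal N(0,1/(\beta\pi^2))$.
\end{prop}
\begin{proof}
For $h\leq\sqrt p$, the bound follows from \eqref{vertical}. Now let $1\leq h_1\leq h$, $r_1=e^{-2\pi h_1/m}$, $r_2=e^{-2\pi h/m}$, and
$$A:=D_m(h)-D_m(h_1)=-\frac1\pi\int_{r_2}^{r_1}\Im S(r)\frac{dr}r,\qquad\text{so that}\qquad\frac{\partial A}{\partial\vartheta_j}=\frac1\pi\Re(\phi_{r_1}-\phi_{r_2})(\vartheta_j).$$
We apply Proposition \ref{loop} with $z=r$ and $\Phi=f(A)$, for $f$ real and smooth. Taking imaginary parts and integrating in $r$, we obtain
\begin{equation}\label{stein}
\E[Af(A)]=\E[\Sigma f'(A)]+\E[\Delta f(A)],
\end{equation}
where, with $Q(r,r'):=\sum_j\Re(\phi_r(\vartheta_j)-\phi_r(0))\,\Re\phi_{r'}(\vartheta_j)$,
$$\Sigma=\frac2{\beta\pi^2m}\int_{r_2}^{r_1}\big(Q(r,r_1)-Q(r,r_2)\big)\frac{dr}r,\qquad|\Delta|\leq C\int_{r_2}^{r_1}\Big(\frac{\Xi_m(r\lambda_k)^2}{m(1-r)^2}+|\phi_r(-\theta_k)|\Big)dr .$$

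If $|y_k-k|\leq k/4$, then $y_k$ is at distance at least $k/4$ from $m\Z$, and the integral of $|\phi_r(-\theta_k)|$ is bounded. Otherwise $k\leq CT$ by \eqref{rigid}, and this integral is at most $\log k\leq C\sqrt T$. Hence $\|\Delta\|_p\leq C(p/h_1+\sqrt p)$.

To estimate $\Sigma$, we use
$$\phi_r\overline{\phi_{r'}}=\frac{rr'}{1-rr'}\big(1+\phi_r+\overline{\phi_{r'}}\big),\qquad\phi_r\phi_{r'}=\frac{rr'}{r-r'}\Big(\frac{\phi_r}r-\frac{\phi_{r'}}{r'}\Big).$$
After summation over the $\vartheta_j$, the second identity gives a divided difference of $S(r)/r$, whose derivative has $L^p$ norm at most $C\sqrt p/(1-r)^2$. With \eqref{Sbound}, we deduce
$$\Big\|Q(r,r')-\frac{mrr'}{2(1-rr')}\Big\|_p\leq\frac{C\sqrt p}{(1-r)(1-r')}.$$
The main terms contribute $\frac1{\beta\pi^2}\log\frac{(1-r_1r_2)^2}{(1-r_1^2)(1-r_2^2)}$ to $\Sigma$, and therefore
$$\Big\|\Sigma-\frac{\log(h/h_1)}{\beta\pi^2}\Big\|_p\leq C+\frac{C\sqrt p}{h_1}\log\frac h{h_1}.$$

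For an even integer $p$, \eqref{stein} with $f(A)=A^{p-1}$ gives $\|A\|_p^2\leq p\|\Sigma\|_p+\|\Delta\|_p\|A\|_p$. The choice $h_1=\sqrt p$ proves the moment bound, which then extends to all $p$. For the limit law, take $h_1=\log h$, so that $\|D_m(h_1)\|_2=o(\sqrt{\log h})$. By \eqref{stein}, the characteristic function $\psi$ of $A/\sqrt{\log h}$ satisfies $\psi'(\tau)=-\tau\psi(\tau)/(\beta\pi^2)+o(1)$, locally uniformly. This identifies the limit.
\end{proof}

The last estimate of this section expresses level repulsion. Let $\sigma(y):=\min(1,y,m-y)$ for $0\leq y\leq m$, and $\sigma(y):=0$ for $y>m$.

\begin{prop}\label{gap}
For $1\leq k<m$, one has $\big\|\sigma(y_{k+1})/(y_{k+1}-y_k)\big\|_{1+\beta/2}\leq C$.
\end{prop}
\begin{proof}
Let $\chi(v)=\max(1-v,0)$ and $f(y)=\sigma(y)\chi(y-y_k)$, which is $2$-Lipschitz on $[y_k,\infty)$. For $0<\epsilon<1$, let $u=\epsilon+(y_{k+1}-y_k)/\sigma(y_{k+1})$, and write $\chi_0=\chi(y_{k+1}-y_k)$. We integrate by parts along the field $u^{-\beta/2}\sum_{j=k+1}^mf(y_j)\partial/\partial y_j$. There is no boundary term: the density vanishes when two points meet, $y_1$ is not moved, and $f$ vanishes linearly at $m$.

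By \eqref{nearfar} and \eqref{local3}, at most $C\sqrt T$ points lie within distance $2$ of $y_k$. The divergence of the field is thus at least $-\frac\beta2\chi_0u^{-1-\beta/2}-CTu^{-\beta/2}$. The derivative of the logarithm of the density along the field is
$$u^{-\beta/2}\sum_{j=k+1}^mf(y_j)\Big(\sum_{l\in\Z\setminus\{j\}}\frac\beta{y_j-y_l}+O\Big(\frac1{\sigma(y_j)}\Big)\Big).$$
In the double sum, the terms with $|y_l-y_k|>2$ contribute $O(T)$ by \eqref{nearfar}. So do the other terms with $l>k$, once $(j,l)$ is paired with $(l,j)$. The remaining terms are nonnegative, and the one with $(j,l)=(k+1,k)$ is at least $\beta\chi_0/u$. Hence $\E[\chi_0u^{-1-\beta/2}]\leq C\E[Tu^{-\beta/2}]$.

Since $u\geq1/2$ when $\chi_0\leq1/2$, H\"older's inequality shows that $I=\E[u^{-1-\beta/2}]$ satisfies $I\leq C+CI^{\beta/(\beta+2)}$. Thus $I\leq C$, and we let $\epsilon\to0$.
\end{proof}

By Fatou's lemma and symmetry, \eqref{rigid} and Proposition \ref{gap} show that under $\mu^{(\beta,\delta)}$ the limits $x_k$ are finite and distinct. More precisely, for $k\geq1$,
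\begin{equation}\label{limitpts}
\|x_k-k\|_p\leq C(k^{2/3}+p),\qquad\E\Big[x_{k+1}-x_k+\frac{\min(1,x_{k+1})}{x_{k+1}-x_k}\Big]\leq C.
\end{equation}

\section{Strong approximation of a fixed eigenangle}\label{secfixed}

For a fixed index, the error can be described without any assumption on the law of the rows.

\begin{prop}\label{fixed}
Consider any coherent array. On an extension of the probability space, there are independent standard Brownian motions $(B_k)_{k\in\Z}$, independent of $(x_k)_{k\in\Z}$, such that almost surely, for every $k$ satisfying $x_{k-1}<x_k<x_{k+1}$,
$$y_k^{(n)}=x_k+\sqrt{2/\beta}\;x_k\,B_k(1/n)+O\big(n^{-1}\log^2n\big).$$
The implied constant is random and depends on $k$. In particular,
$$\limsup_{n\to\infty}\ \pm\sqrt{\frac n{\log\log n}}\,\big(y_k^{(n)}-x_k\big)=\frac{2|x_k|}{\sqrt\beta}.$$
Under $\mu^{(\beta,\delta)}$, this holds for all $k\in\Z$.
\end{prop}
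\begin{proof}
Let
$$W_k^{(n)}:=\sum_{m>n}\big(w_k^{(m)}-1/m\big).$$
This series of independent centered variables converges almost surely. We first relate it to $y_k^{(n)}$, assuming by symmetry that $k\geq1$. Proposition \ref{dirichlet} with $p=3\log m$, the Borel-Cantelli lemma and \eqref{OV} show that almost surely,
$$\max_jw_j^{(m)}=O(m^{-1}\log m),\qquad\sum_{j=1}^mw_j^{(m)}a_j^{(m)}=O(\log m).$$
Let $a=a_k^{(m-1)}$, which is equivalent to $m/(\pi x_k)$. By the assumption on $x_k$, $1/(a-a_j^{(m)})=O(1/m)$ uniformly in $j\neq k$. Since $a$ is a zero of \eqref{secular},
$$\frac{w_k\,a}{a_k-a}=\sum_{j\neq k}w_j\Big(1+\frac{a_j}a+\frac{a_j^2}{a(a-a_j)}\Big)=1+O\Big(\frac{\log m}m\Big).$$
Thus $\log(a_k^{(m)}/a_k^{(m-1)})=w_k^{(m)}+O(m^{-2}\log^2m)$. We sum over $m>n$ and use $y_k^{(n)}=n/(\pi a_k^{(n)})+O(n^{-2})$, to get
\begin{equation}\label{expW}
y_k^{(n)}=x_k\exp\big(W_k^{(n)}+O(n^{-1}\log^2n)\big).
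\end{equation}

Let $\Gamma_m$ be independent gamma variables of shape $\beta m/2$ and mean $m$, independent of the array. The variables $\omega_{k,m}:=\Gamma_mw_k^{(m)}$, $-m/2<k\leq m/2$, are i.i.d. gamma variables of mean $1$ and variance $2/\beta$, independent of $(x_j)_{j\in\Z}$. We complete them into an i.i.d. family indexed by all $(k,m)$. For $n\geq2|k|$,
\begin{equation}\label{gamma}
W_k^{(n)}=\sum_{m>n}\frac{\omega_{k,m}-1}m-\sum_{m>n}w_k^{(m)}\Big(\frac{\Gamma_m}m-1\Big).
\end{equation}
The terms of the last sum are independent and centered, with variance $O(m^{-3})$. They still form a convergent series after multiplication by $m/\log m$, so this sum is almost surely $O(n^{-1}\log n)$.

By \cite{KMT}, applied independently for each $k$, there are Brownian motions $\widetilde B_k$ with $\sum_{m\leq t}(\omega_{k,m}-1)=\sqrt{2/\beta}\,\widetilde B_k(t)+O(\log t)$ almost surely. The process $B_k(u):=\int_{1/u}^\infty t^{-1}d\widetilde B_k(t)$ is a standard Brownian motion, and an integration by parts gives $W_k^{(n)}=\sqrt{2/\beta}\,B_k(1/n)+O(n^{-1}\log n)$. We conclude by \eqref{expW} and the law of the iterated logarithm.
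\end{proof}

\section{Uniform rate of convergence of the eigenangles}\label{secmain}

We now let $k$ depend on $n$. Throughout this section, the array follows $\mu^{(\beta,\delta)}$, with $\beta>0$ and $\Re\delta>-1/2$. The indices $k\leq0$ are obtained by symmetry.

\begin{prop}\label{main}
The following statements hold for $n\geq3$ and $1\leq k\leq2n/3$.
\begin{enumerate}
\item[(i)] For each $1\leq p<\infty$, there is a constant $C_p$, depending only on $p$, $\beta$ and $\delta$, such that
$$c\sqrt{\log(1+k^2/n)}\leq\big\|y_k^{(n)}-x_k\big\|_p\leq C_p\sqrt{\log(1+k^2/n)} .$$
\item[(ii)] One has the convergences in law
\begin{align*}
\sqrt n\;\frac{y_k^{(n)}-x_k}{x_k}&\longrightarrow\mathcal N\Big(0,\frac2\beta\Big)&&\text{if }k^2/n\to0,\\
\frac{y_k^{(n)}-x_k}{\sqrt{\log(k^2/n)}}&\longrightarrow\mathcal N\Big(0,\frac2{\beta\pi^2}\Big)&&\text{if }k^2/n\to\infty.
\end{align*}
\item[(iii)] Almost surely,
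$$\sup_{n,k}\frac{|y_k^{(n)}-x_k|}{\sqrt{\log(1+k^2/n)\,\log(k\log n)}}<\infty .$$
\item[(iv)] Let $E_n:=\max_{1\leq k\leq K_n}|y_k^{(n)}-x_k|$. If $K_n=o(\sqrt{n/\log n})$, then $E_n\to0$ almost surely; if in addition $K_n\to\infty$, then $\PP[E_n\geq cK_n\sqrt{(\log K_n)/n}]\to1$. Conversely, if $E_n\to0$ in probability, then $K_n=o(\sqrt{n/\log n})$.
\end{enumerate}
\end{prop}

The proof rests on three propositions. The first one linearizes a single step of the chain.

\begin{prop}\label{step}
For $1\leq k<m$, write
$$y_k^{(m-1)}-y_k^{(m)}=y_k^{(m)}\big(w_k^{(m)}-1/m\big)+e_{m,k}.$$
Then $|e_{m,k}|\leq C\xi_{m,k}^2\Theta_{m,k}$, where
$$\xi_{m,k}:=\frac{(1+y_{k+1})(1+|g_m(y_k+i)|)}m,\qquad\Theta_{m,k}:=1+y_{k+1}-y_k+\frac{\sigma(y_k)}{y_k-y_{k-1}}+\frac{\sigma(y_{k+1})}{y_{k+1}-y_k}.$$
Moreover, $\E|e_{m,k}|\leq Ck^2/m^2$, and for $k\leq n\leq n'$,
\begin{equation}\label{apriori}
\E\big|y_k^{(n)}-y_k^{(n')}\big|\leq C\big(k/\sqrt n+k^2/n\big).
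\end{equation}
\end{prop}
\begin{proof}
Let $t=\frac m{m-1}y_k^{(m-1)}\in(y_k,y_{k+1})$, $b=t-y_k$, $\omega_j=mw_j$, $G=|g_m(y_k+i)|\geq\omega_k$ and $\xi=\xi_{m,k}$. Then
$$e_{m,k}=b-y_k\omega_k/m-b/m .$$
In particular $|e_{m,k}|\leq y_{k+1}-y_k+\xi$, so we may assume that $\xi$ is smaller than a small constant. Let $\tau=\pi^{-1}\tan(\pi t/m)=(t/m)(1+O(\xi^2))$. In the present variables, the vanishing of \eqref{secular} reads
\begin{equation}\label{root}
-g_m(t)=\sum_{j\in\Z}\frac{\omega_j}{t-y_j}=\frac1\tau .
\end{equation}
The function $-g_m$ decreases on $(y_k,y_{k+1})$. Evaluating it at $y_k+\min(b,1)$ and using \eqref{nearfar}, we get $1/\tau\leq CG/\min(b,1)$. As $\tau G\leq2\xi\min(1,t)$, it follows that $b\leq C\tau G\leq\min(1,t)/2$, and so $t\leq2y_k$.

Let $d=\min(1,y_k-y_{k-1},y_{k+1}-y_k)$. If $b\leq d/2$, then \eqref{root} and \eqref{nearfar} give
$$|b-\tau\omega_k|=\tau b\,\Big|\sum_{j\neq k}\frac{\omega_j}{t-y_j}\Big|\leq\frac{C\tau^2G^2}d .$$
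If $b>d/2$, then $\tau G\geq cd$, and the same bound follows from $|b-\tau\omega_k|\leq C\tau G$. Since $t\leq2y_k$ and $\sigma(y_k)=\min(1,y_k)\leq\sigma(y_{k+1})$, one has $\tau^2G^2/d\leq C\xi^2\sigma(y_k)/d\leq C\xi^2\Theta_{m,k}$. Both $(\tau-y_k/m)\omega_k$ and $b/m$ are $O(\xi^2)$, which proves the pointwise bound.

By \eqref{ward}, \eqref{local3} and \eqref{rigid}, each moment of $m\xi/k$ is bounded. By Proposition \ref{gap} and \eqref{rigid}, $\|\Theta_{m,k}\|_{1+\beta/2}\leq C$; for $k=1$, note that $\sigma(y_1)\leq y_1-y_0$. H\"older's inequality now bounds $\E|e_{m,k}|$. Finally, the terms $y_k^{(m)}(w_k^{(m)}-1/m)$ are martingale increments of variance $O(k^2/m^2)$, which gives \eqref{apriori}.
\end{proof}

The inverse gaps in $\Theta_{m,k}$ do not have high moments. To avoid them, we replace the eigenangle by a point on a level line of $N_m$.

\begin{prop}\label{small}
For $1\leq k\leq\sqrt n$ and $4\leq p\leq\log^2n$, one has $\|y_k^{(n)}-x_k\|_p\leq C\sqrt p\,(k+\sqrt p)/\sqrt n$.
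\end{prop}
\begin{proof}
We may assume that $n$ is large. By summing over $n,2n,4n,\dots$, it suffices to prove the bound for $y_k^{(n)}-y_k^{(2n)}$. Let
$$\ell_0=(k+\sqrt p)/n,\qquad\eta=c_0\ell_0\sqrt n\leq2c_0,$$
where $c_0$ is a small constant. For $n\leq m\leq2n$, let $Y_m$ be the unique real solution of $N_m(Y_m+i\eta)=k-1/2$.

We first locate $Y_m$. For $H\geq\eta$,
\begin{equation}\label{level}
\pm\big(N_m(y_k\pm H+i\eta)-k+1/2\big)\geq1/4-C\eta\,|s_m(y_k+iH)|.
\end{equation}
Indeed, take the sign $+$, the other case being symmetric. In the sum \eqref{poisson}, the term $j=k$ is at least $\pi/4$. Any other term is at least $\eta(v-CH)/(v^2+H^2)$, with $v=y_j-y_k$. To see this, note that it is at least $-\eta/H$ if $|v|\leq2H$, and that it equals $\arctan(\eta/(v-H))$ otherwise. Summing over $j$ proves \eqref{level}.

Take $H=R\eta$ with $R=C_1\sqrt{T_{m,k}}$. If $c_0$ is small and $C_1$ is large, the right side of \eqref{level} is positive, by \eqref{local3}. With $\zeta=Y_m+i\eta$ and $s=s_m(\zeta)$, we deduce
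\begin{equation}\label{Y}
|Y_m-y_k|\leq R\eta,\qquad|s|\leq\frac{CR}\eta,\qquad\Im s\geq\frac1{2R^2\eta}.
\end{equation}
The second bound holds because $\zeta$ is within hyperbolic distance $1+\log R$ of $y_k+iH$, and the third comes from the term $j=k$ of $s$.

Let $g=g_m(\zeta)$, $r=\Im g/\Im s$ and $\ell=|\zeta|/m$. By \eqref{rigid}, $\ell\leq C(k+R)/n$. Define the martingale increment
$$M_m:=\frac{\Im[\zeta(g-s)]}{m\Im s}=\frac{Y_m}m(r-1)+\frac{\eta\Re(g-s)}{m\Im s}.$$
The ratio $r$ is a convex combination of the $mw_j$, with $\G_m$-measurable coefficients. With \eqref{ward} and \eqref{Y}, this gives, for $q\geq2$,
\begin{equation}\label{condmom}
\|r\|_{q,m}\leq Cq,\qquad\|\eta g\|_{q,m}\leq CqR,\qquad\|M_m\|_{q,m}\leq Cq(k+R)/n .
\end{equation}

We now compare $Y_{m-1}-Y_m$ with $M_m$, for $n<m\leq2n$. Fix a small absolute constant $\epsilon>0$, and let $\mathcal E_m$ be the event that $R$, $r$ and $\eta|g|$ are at most $n^\epsilon$. Then $\PP[\mathcal E_m^c]\leq C\exp(-n^{\epsilon/2})$. We write $\Ot$ for bounds valid on $\mathcal E_m$ up to a fixed power of $n^\epsilon$; for $\epsilon$ small enough, this factor is at most $n^{1/10}$. Thus $\ell=\Ot(\ell_0)$, $|s|+|g|=\Ot(1/\eta)$ and $1/\Im s=\Ot(\eta)$.

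For real $b$ with $|b|\leq n^{3\epsilon}\ell_0$, let $v=(\zeta+b)/(m-1)$ and $\zeta'=mv=\zeta+b+v$. Then $|\zeta'-\zeta|\leq\eta/2$, $v=\zeta/m+\Ot(\ell_0/n)$ and $\Im v=O(\eta/n)$. By \eqref{recN} and the Schwarz-Pick lemma,
\begin{align*}
\pi N_{m-1}(\zeta+b)&=\pi N_m(\zeta')-\Im\Big[vg_m(\zeta')-\frac{v^2}2\big(g_m(\zeta')^2+\pi^2\big)\Big]+\Ot(\ell_0^3/\eta^3),\\
\pi N_m(\zeta')&=\pi(k-1/2)+\Im[(b+v)s]+O\big(|b+v|^2\Im s/\eta\big),\\
g_m(\zeta')&=g+O\big(|b+v|\Im g/\eta\big).
\end{align*}
Moreover, $|\Im[v^2(g^2+\pi^2)]|\leq2|v|^2|g|\Im g+2|v|\,(\Im v)\,(|g|^2+\pi^2)$. We divide by $\Im s$ and use $\ell_0^2/\eta^2\asymp1/n$, to obtain
\begin{equation}\label{implicit}
\frac{\pi\big(N_{m-1}(\zeta+b)-k+\frac12\big)}{\Im s}=b-M_m+O\Big(\frac{(|b|+\ell)^2(1+r)}\eta+\ell^2|g|r\Big)+\Ot\Big(\frac{\ell_0}n\Big).
\end{equation}
The left side is increasing in $b$ and vanishes at $b=Y_{m-1}-Y_m$. The error terms are $\Ot(\ell_0/\sqrt n)$, and $|M_m|\leq\ell(1+r)+\Ot(\ell_0/\sqrt n)\leq Cn^{2\epsilon}\ell_0$. By the intermediate value theorem, $Y_{m-1}-Y_m=M_m+\Ot(\ell_0/\sqrt n)$. Inserting this value in \eqref{implicit}, we get on $\mathcal E_m$
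$$|Y_{m-1}-Y_m-M_m|\leq CZ_m+\Ot(\ell_0/n),\qquad Z_m:=\frac{\ell^2}\eta\big((1+r)^3+\eta|g|r\big).$$
The left side has $L^{2p}$ norm $O(n)$. By H\"older's inequality, its restriction to $\mathcal E_m^c$ has $L^p$ norm $O(n^{-10})$.

By \eqref{condmom}, $\E_mZ_m\leq C\ell^2R/\eta$. Hence $\|\E_mZ_m\|_p\leq C\sqrt p\,\ell_0/\sqrt n$, and similarly $\|Z_m\|_p\leq Cp^3\ell_0/\sqrt n$. Since $p\leq\log^2n$, the inequalities \eqref{BR2}, \eqref{BR} and \eqref{condmom} give
$$\Big\|\sum_{n<m\leq2n}Z_m\Big\|_p+\Big\|\sum_{n<m\leq2n}M_m\Big\|_p\leq C\sqrt p\,\ell_0\sqrt n .$$
This bounds $\|Y_n-Y_{2n}\|_p$. By \eqref{Y}, $\|Y_m-y_k^{(m)}\|_p$ satisfies the same bound, which ends the proof.
\end{proof}

For $k\geq\sqrt n$, the displacement is no longer small compared with the spacing. We then follow $X_m$ along a line on which its drift cancels to first order.

\begin{prop}\label{large}
Let $\sqrt n\leq k\leq2n/3$ and $L=k^2/n$. For $4\leq p\leq\log^2n$, one has $\|y_k^{(n)}-x_k\|_p\leq C\sqrt{p\log(1+L)}$. If $L\to\infty$, then $(y_k^{(n)}-x_k)/\sqrt{\log L}$ converges in law to $\mathcal N(0,2/(\beta\pi^2))$.
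\end{prop}
\begin{proof}
We may assume that $n$ is large. Let $n'=n^4$ and $t=y_k^{(n')}$. By Proposition \ref{small}, we can replace $x_k$ by $t$. By \eqref{rigid}, the event $\{|t-k|\leq k/4\}\in\G_{n'}$ fails with probability $O(e^{-ck})$. This is negligible, and we restrict all the variables below to this event. We take
$$h=\max(L,\sqrt p)\ \text{ for the moment bound},\qquad h=\log L,\ p=4\ \text{ for the limit law}.$$
Let $h'=\max(h,L)\leq k$ and $P=p+\log L$. In both cases $\sqrt P\leq Ch$ and $P\leq p+h$.

For $n\leq m\leq n'$, define the $\G_{n'}$-measurable quantities
$$z_n=e^{2i\pi(t+ih)/n},\qquad z_m=1-\frac nm(1-z_n),\qquad\eta_m=m(1-|z_m|^2),$$
and let $\nu_m=1-z_{m-1}$ for $m>n$. Then $z_m-z_{m-1}=\nu_m/m$, and
$$|\nu_m|\asymp\frac km,\qquad\eta_m-\eta_{m-1}=\frac{m-1}m|\nu_m|^2\leq4,\qquad1\leq\eta_m\asymp h+k^2\Big(\frac1n-\frac1m\Big).$$
In particular,
\begin{equation}\label{sums}
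\sum_m|\nu_m|^2\eta_m^{-3/2}\leq Ch^{-1/2},\qquad\sum_m|\nu_m|^2\eta_m^{-2}\leq Ch^{-1}.
\end{equation}

Let $\Xi_m^*$ be the maximum of $\Xi_m$ on the segment $[z_{m-1},z_m]$. One has $m(z_m-1)=2i\pi t+O(h')$ and $m(e^{2i\pi t/m}-1)=2i\pi t+O(L)$. On the segment, therefore, $m|z-\lambda_k^{(m)}|\leq Ch'+2\pi|t-y_k^{(m)}|$, and this bound has expectation $O(h')$ by \eqref{apriori}. Any variable $J\geq2$ satisfies $\|\log J\|_q\leq C(q+\log\E J)$, by Markov's inequality. So \eqref{local2} gives
\begin{equation}\label{Xistar}
\|\Xi_m^*\|_{3p}\leq C\sqrt P\leq Ch .
\end{equation}

Let $\gamma=\gamma_m(z_{m-1})$ and $\hat\gamma=\E_m\gamma=-X_m'(z_{m-1})/m=O(\Xi_m^*/\eta_m)$. We use Proposition \ref{dirichlet}, the identity in \eqref{ward}, and $\sum_j(\lambda_j-z)^{-2}=-X_m''(z)$. Since $\eta_m\leq m$, they give
\begin{gather}
\E_m|\gamma-\hat\gamma|^2=\frac2{\beta\eta_m}+O\Big(\frac{(\Xi_m^*)^2}{\eta_m^2}\Big),\qquad\E_m(\gamma-\hat\gamma)^2=O\Big(\frac{(\Xi_m^*)^2}{\eta_m^2}\Big),\label{second}\\
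\|\gamma-\hat\gamma\|_{q,m}^2\leq Cq^2(1+\Xi_m^*/\eta_m)/\eta_m\qquad(q\geq2).\label{higher}
\end{gather}
With \eqref{Xistar} and $P\leq p+h$, it follows that $\|\sqrt{\eta_m}\,\gamma\|_{3p}\leq Cp$.

The expansion $\Im\Log(1-u)=-\Im(u+u^2/2)+O(|u|^3)$ holds for all $u\neq1$, because the left side is bounded. Proposition \ref{recursion} and Taylor's formula for $X_m$ on $[z_{m-1},z_m]$ then give
$$\Im\big[X_{m-1}(z_{m-1})-X_m(z_m)\big]=M_m-\frac12\Im(\nu_m^2\gamma^2)+O\Big(|\nu_m\gamma|^3+\frac{|\nu_m|^2\Xi_m^*}{\eta_m^2}\Big),$$
where $M_m:=-\Im[\nu_m(\gamma-\hat\gamma)]$ is a martingale increment. Let $M=\sum_{n<m\leq n'}M_m$. We sum over $m$, applying \eqref{BR2} and \eqref{second} to the quadratic terms and Minkowski's inequality to the remainders. By \eqref{sums},
\begin{equation}\label{charac}
\big\|\Im[X_n(z_n)-X_{n'}(z_{n'})]-M\big\|_p\leq C\Big(\frac Ph+\frac{p^3k}{n\sqrt h}\Big)\leq C\sqrt p,\qquad\sum_m\|M_m\|_p^4\leq\frac{Cp^4k^2}{n^2h}.
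\end{equation}

The points $z_{n'}$ and $e^{2i\pi(t+ih')/n'}$ are within $Ch'/n'$ of $\lambda_k^{(n')}$, and at distance at least $ch'/n'$ from the unit circle. The convex region so defined is covered by boundedly many discs as in \eqref{local1}. The values of $X_{n'}$ at the two points thus differ by $O(\sqrt p)$ in $L^p$. By \eqref{charac} and the definition of $N_m$,
\begin{equation}\label{key}
\big\|N_n(t+ih)-k+1/2-D_{n'}(h')+M/\pi\big\|_p\leq C\sqrt p .
\end{equation}

Suppose that $h=\max(L,\sqrt p)$. By \eqref{higher} and \eqref{Xistar}, $\|\sum_m\E_mM_m^2\|_p\leq CL/h\leq C$. As $k^2/(n^2h)\leq1/n$, \eqref{BR} and \eqref{charac} give $\|M\|_p\leq C\sqrt p$. By Proposition \ref{gauss}, $D_{n'}(h')$ and $D_n(h)$ have $L^p$ norm at most $C\sqrt{p\log(1+L)}$. The moment bound now follows from \eqref{key} and from \eqref{pos2}, applied to the $n$-th row.

Suppose that $h=\log L\to\infty$ and $p=4$, so that $h'=L$. By the moment bound just proved, the right side of \eqref{pos1} for the $n$-th row is bounded in $L^2$. Also, $\|D_n(h)\|_2=O(\sqrt{\log\log L})$. Hence \eqref{key} gives
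$$\big\|t-y_k^{(n)}-D_{n'}(L)+M/\pi\big\|_2=O(\sqrt{\log\log L}).$$
By \eqref{second}, \eqref{sums} and \eqref{Xistar}, $\sum_m\E_mM_m^2$ differs by $O(1)$ in $L^1$ from
$$\sum_m\frac{|\nu_m|^2}{\beta\eta_m}=\frac{1+o(1)}\beta\log\frac{\eta_{n'}}{\eta_n}=\frac{1+o(1)}\beta\log L .$$
Lyapunov's condition holds by \eqref{charac}. The martingale central limit theorem, applied conditionally on $\G_{n'}$, shows that the conditional law of $M/(\pi\sqrt{\log L})$ tends in probability to $\mathcal N(0,1/(\beta\pi^2))$. The variable $D_{n'}(L)/\sqrt{\log L}$ is $\G_{n'}$-measurable, and has the same limit law by Proposition \ref{gauss}. The two limits are therefore independent, and their variances add.
\end{proof}

We can now complete the proof of our main result.

\begin{proof}[Proof of Proposition \ref{main}]
The upper bound in (i) follows from Propositions \ref{small} and \ref{large}; the finitely many $n$ with $\log^2n<\max(p,4)$ are covered by \eqref{rigid} and \eqref{limitpts}. Next, Proposition \ref{step} gives
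\begin{equation}\label{decomp}
y_k^{(n)}-x_k=x_kW_k^{(n)}+\sum_{m>n}\big(y_k^{(m)}-x_k\big)\big(w_k^{(m)}-1/m\big)+\sum_{m>n}e_{m,k}.
\end{equation}
The first sum is a martingale, of $L^2$ norm $O(k/n)$ by the upper bound in (i). By Doob's inequality,
\begin{equation}\label{linear}
\E\,\sup_{l\geq n}\big|y_k^{(l)}-x_k-x_kW_k^{(l)}\big|\leq Ck^2/n .
\end{equation}

{\it Proof of} (ii). The law of $\sqrt n\,W_k^{(n)}$ does not depend on $k$ and tends to $\mathcal N(0,2/\beta)$. The family $(k/x_k)_{k\geq1}$ is tight, by \eqref{limitpts} and $x_1>0$. So \eqref{linear} gives the first limit. The second is part of Proposition \ref{large}.

{\it Lower bound in} (i). It suffices to take $p=1$ and to exclude a sequence of pairs $(n,k)$ along which $\E|y_k^{(n)}-x_k|=o(\sqrt{\log(1+k^2/n)})$. This expectation is never zero, because $y_k^{(n)}$ is not $\G_{n+1}$-measurable. So $n\to\infty$, and by (ii), $k^2/n$ stays below some constant $A$.

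Let $0<\epsilon<1$, $n'=n+\lceil\epsilon n\rceil$ and $W=W_k^{(n)}-W_k^{(n')}$. Let $\varsigma$ be the sign of $W$ minus its median. It is centered and independent of $\G_{n'}$, and $\E[\varsigma W]\geq c\sqrt{\epsilon/n}$ for large $n$, by the central limit theorem. Moreover $\E x_k\geq ck$, by \eqref{limitpts} and $x_1>0$. Subtracting \eqref{decomp} at $n'$ from \eqref{decomp} at $n$, we find
$$\E|y_k^{(n)}-x_k|\geq\E\big[\varsigma(y_k^{(n)}-x_k)\big]=\E\big[\varsigma(y_k^{(n)}-y_k^{(n')})\big]\geq\frac k{\sqrt n}\big(c\sqrt\epsilon-C\epsilon\sqrt A-o(1)\big).$$
For small $\epsilon$, this is a contradiction.

{\it Proof of} (iii). For $k\geq n^{1/5}$, we apply Propositions \ref{small} and \ref{large} with $p=3\log n$. The error exceeds $C\sqrt{\log(1+k^2/n)\log n}$ with probability at most $n^{-3}$, which is summable over $n$ and $k$.

For the other indices, let $n$ run over the powers of $2$, and let $k\leq(2n)^{1/5}$. The supremum in \eqref{linear} exceeds $k/\sqrt n$ for some such $k$ with probability $O(n^{-1/10})$. By \eqref{BR} with $p=4+2\log(k\log n)$,
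$$\PP\Big[\sup_{l\geq n}|W_k^{(l)}|>C\sqrt{\log(k\log n)/n}\Big]\leq(k\log n)^{-2}.$$
These probabilities are summable. Finally, $\sup_kx_k/k<\infty$ almost surely, by \eqref{limitpts} with $p=4$. The Borel-Cantelli lemma gives (iii).

{\it Proof of} (iv). The first assertion follows from (iii). Suppose that $K=K_n\to\infty$ and $K=o(\sqrt{n/\log n})$, and fix $0<\epsilon<1$. Let $I$ be the set of $k\in[K/2,K]$ such that $x_k\geq K/4$ and both gaps adjacent to $x_k$ lie in $[\epsilon,1/\epsilon]$. By \eqref{limitpts} and Markov's inequality, $|I|\geq K/4$ with probability at least $1-C\epsilon-o(1)$.

In \eqref{gamma}, the first sums are i.i.d. in $k$ and independent of $I$. By the Berry-Esseen theorem, each exceeds $\sqrt{2\log K/(\beta n)}$ with probability at least $K^{-1/2-o(1)}$. The second sums have $L^2$ norm $O(1/n)$, so their maximum over $k\leq K$ is $o(n^{-1/2})$ in probability. Hence, with probability at least $1-C\epsilon-o(1)$,
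$$\max_{k\in I}x_kW_k^{(n)}\geq\frac K4\sqrt{\frac{\log K}{\beta n}} .$$

We claim that the two sums in \eqref{decomp} are $o(K\sqrt{(\log K)/n})$ in probability, uniformly over $k\in I$. The maximum of the first has $L^2$ norm $O(K^{3/2}/n)$, which is enough. If $K\leq n^{1/5}$, the maximum of the second has expectation $O(K^3/n)$, which is also enough. If $K>n^{1/5}$, then (iii) shows that, with probability tending to one, $\Theta_{m,k}\leq C/\epsilon$ for all $k\in I$ and $m>n$. By \eqref{ward}, \eqref{local3} and \eqref{rigid}, for $p=\log n$ and $k\leq K$,
$$\|\E_m\xi_{m,k}^2\|_p\leq CpK^2/m^2,\qquad\|\xi_{m,k}^2\|_p\leq Cp^3K^2/m^2 .$$
By \eqref{BR2} and a union bound, with probability tending to one,
$$\max_{k\leq K}\sum_{m>n}\xi_{m,k}^2\leq CK^2n^{-1}\log n=o\big(K\sqrt{(\log K)/n}\big).$$
The claim follows from Proposition \ref{step}. Since $\epsilon$ is arbitrary, the second assertion of (iv) is proved.

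Finally, suppose that $E_n\to0$ in probability, while $K_n\geq a\sqrt{n/\log n}$ along a subsequence, for some $a>0$. Choose $\epsilon_n\to0$ with $\epsilon_n\geq1/\log n$ and $\PP[E_n\leq\epsilon_n]\to1$. The second assertion, applied to $\lfloor\sqrt{\epsilon_nn/\log n}\rfloor$, gives $\PP[E_n\geq c\sqrt{\epsilon_n}]\to1$ along the subsequence. This contradiction ends the proof.
\end{proof}

\begin{rem}
The lower bounds above concern the coupling given by virtual isometries and coherent arrays, not arbitrary couplings of the same marginals. Two finer questions are not settled here. When $k^2/n$ has a finite positive limit, we obtain the order of the error but not its limit law, which we expect to be that of a tagged displacement in the stationary infinite Dyson Brownian motion. Also, the factor $\log(k\log n)$ in (iii) is shown to be optimal for fixed $k$ and for maxima over $k\leq K_n=o(\sqrt{n/\log n})$ with $K_n\geq\log n$, but we do not prove a matching lower bound for maxima over larger ranges.
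\end{rem}

\end{document}
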